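\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Regularization of PD Hamiltonian Systems]{Regularization of Partial Differential Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge reduction turns a partial differential (PD) prehamiltonian system into a non-degenerate one, provided the system is unconstrained and its kernel defines a fibration. We show that these hypotheses can be dropped if auxiliary fields are allowed. Over an oriented base of dimension $n\geq2$, every PD prehamiltonian system, and every Lagrangian field theory of any order, is globally equivalent to a PD Hamiltonian system of hyperregular de Donder-Weyl type. This is false for $n=1$. We then remove the hidden constraints as well. For $n\geq 2$, every quadratic Lagrangian with constant coefficients, that of the massive spin 2 field included, is equivalent to a PD Hamiltonian system with a solution through every point. For $n\geq3$ we extend this to polynomial Lagrangians, near a linearization stable vacuum.
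\end{abstract}
\maketitle

\section{Introduction}

In mechanics, a singular Lagrangian gives rise to a presymplectic form, and a genuine Hamiltonian system is recovered by imposing constraints and dividing by gauge transformations \cite{gnh}. In field theory the same role is played by the \emph{partial differential} (\emph{PD}) \emph{prehamiltonian systems} of Vitagliano \cite{v}. These are closed forms on a fiber bundle $\alpha:P\longrightarrow M$, $\dim M=n$, of the local type
\[
\omega=\omega_{ab}^{i}\,dy^{a}dy^{b}d^{n-1}x_{i}+\omega_{a}\,dy^{a}d^{n}x .
\]
Such a form is a \emph{PD Hamiltonian system} if the $n$ matrices $(\omega^i_{ab})$, which make up its linear part $\underline{\omega}$, have no common kernel. The gauge reduction theorem \cite[\S6.2]{v} establishes the picture
\begin{equation}
\text{PD prehamiltonian system}\Longrightarrow\text{PD Hamiltonian system}\label{Picture}
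\end{equation}
under two hypotheses: the system is unconstrained, i.e., $\ker\omega=\ker\underline{\omega}$, and this kernel is tangent to the fibers of a smooth bundle $\mathfrak{p}:P\longrightarrow\widetilde{P}$. Then $\omega=\mathfrak{p}^{\ast}\widetilde{\omega}$ for a PD Hamiltonian system $\widetilde{\omega}$, and a section $\sigma$ is a solution of $\omega$ iff $\mathfrak{p}\circ\sigma$ is a solution of $\widetilde{\omega}$ (see also \cite{ga}). Two questions remain.

The first one is whether (\ref{Picture}) holds without these hypotheses. Quotients are of no further use: if $\omega$ is the pull-back of a PD Hamiltonian system along a submersion, both kernels coincide with its vertical distribution. Several other routes have been tried. The constraint algorithm \cite{dl,v} requires regularity at each step, and does not by itself yield a non-degenerate system. Schiavone \cite{s} embeds a closed form with kernel of constant rank into a multisymplectic one, but this changes the set of solutions. De Le\'on, Izquierdo-L\'opez, Schiavone and Soto \cite{diss} regularize time-dependent mechanical systems, and list the case of field theories as an open problem. Closest to our method is the work of Krupkov\'a and Smetanov\'a \cite{ks}. Following Dedecker, they modify the Legendre transform by null Lagrangians, and their general result is local and concerns Lagrangians at most quadratic in the first derivatives.

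We prove that, for $n\geq2$, picture (\ref{Picture}) holds globally and \emph{for every} $\omega$ (Theorem \ref{ThReg}). The new system is equivalent to the old one in the strong sense of auxiliary fields, so that their solutions are in one to one correspondence. Moreover, it has Darboux coordinates and a hyperregular Hamiltonian, which the reduced system of \cite{v} need not have. The same follows for Lagrangians of any order. The price is that the new system is larger than the old one and is not unique. Gauge symmetries are retained rather than divided out.

The second question is raised in \cite[\S5.1]{v}: is there a solution through every point? Even for a PD Hamiltonian system the answer may be negative, because algebraic equations may be hidden among the differential consequences of the field equations. One would like to remove these too. This is a problem of Grigoriev \cite{g}, who calls a Lagrangian theory \emph{natural} if it is equivalent to one that is affine in the first derivatives and has no such consequences. He shows that the action of a natural theory can be recovered from its presymplectic structure. Gravity and Yang-Mills theory are natural, whereas massive fields of spin at least 2 are given in \cite{g,gg} as examples of theories that are not.

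We prove that, for $n\geq2$, \emph{every} quadratic Lagrangian with constant coefficients is natural, and we extend this to polynomial Lagrangians for $n\geq3$ (Theorem \ref{ThNat} and Corollary \ref{CorNat}). In particular, massive fields are natural after all, although our construction is not Lorentz covariant.

The paper has 6 sections. Section \ref{SecNot} fixes the notation. In Section \ref{SecEq} we define equivalence and recall how to lower the order of a Lagrangian. Section \ref{SecReg} deals with the first question and Section \ref{SecNat} with the second. In Section \ref{SecEx} we give examples, and say what is left open.

\section{Notations and Conventions\label{SecNot}}

Manifolds and maps are smooth. Throughout, $M$ is an oriented $n$-manifold and $\alpha:P\longrightarrow M$ is a fiber bundle with adapted coordinates $x^{i},y^{a}$. We omit wedge products, sum over repeated indexes, and put $d^{n-1}x_{i}:=i_{\partial_{i}}d^{n}x$. The first jet prolongation of a section $\sigma$ is $\dot{\sigma}$, and $\alpha_{1,0}:J^1\alpha\longrightarrow P$ is the projection.

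In view of \cite[Theorem 3.1]{v}, we understand the module $\Omega^{q}$ of affine $q$-forms as that of $(n+q-1)$-forms on $P$ annihilated by any $q+1$ vertical vectors. A PD prehamiltonian system is a closed $\omega\in\Omega^{2}$. Its \emph{solutions} are the local sections $\sigma$ such that $\sigma^{\ast}(i_{Y}\omega)=0$ for all vertical $Y$. When we call $\omega$ PD Hamiltonian we mean that $\underline{\omega}$ has trivial kernel at every point.

A Lagrangian of order $k$ is a horizontal $n$-form on $J^{k}\alpha$. We write $\mathscr{L}\sim\mathscr{L}^{\prime}$ if $\mathscr{L}-\mathscr{L}^{\prime}$ is locally a total divergence. A Lagrangian is \emph{affine} if it has order at most one and is affine in the first derivatives. These are the Lagrangians $\mathscr{L}^{\theta}(\sigma):=\sigma^{\ast}\theta$, $\theta\in\Omega^{1}$. Locally, every PD prehamiltonian system is of the form $d\theta$, and its solutions are the extremals of $\mathscr{L}^{\theta}$ \cite[\S4.2, \S5.3]{v}.

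\section{Equivalence of Variational Problems\label{SecEq}}

A \emph{variational problem} on $\alpha$ is a formal sum $\omega+\mathscr{L}$ of a PD prehamiltonian system and a Lagrangian. Its \emph{first variation}, along a compactly supported deformation $\sigma_{t}$ of a local section $\sigma$ with velocity $Y$, is
\[
\int\sigma^{\ast}(i_{Y}\omega)+\int\tfrac{d}{dt}\big|_{t=0}\mathscr{L}(\sigma_{t}).
\]
We identify problems with the same first variation, e.g., $d\theta$ and $\mathscr{L}^{\theta}$.

\begin{definition}
Two variational problems are \emph{equivalent} if they are joined by a finite chain of the following operations and of their inverses.
\begin{enumerate}
\item \emph{Substitution}: put $\sigma=G(\sigma^{\prime})$, where $\sigma^{\prime}$ is a section of another bundle over $M$, and $G$ is a differential operator whose inverse is also a differential operator.
\item \emph{Stabilization}: pull the problem back to a vector bundle over $P$ and add a Lagrangian of order zero which is a non-degenerate, $\wedge^{n}T^{\ast}M$-valued quadratic form on each fiber.
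\end{enumerate}
\end{definition}

This is the usual equivalence by auxiliary fields (cf.\ \cite{g}). After a stabilization the new fields vanish on solutions, and the old equations are unchanged. Hence an equivalence induces a bijection between local solutions, given in both directions by differential operators. It also induces a bijection between solutions of the linearized equations.

The following is a global version of the well known Ostrogradsky construction (cf.\ \cite{gg,v2}). We arrange it so that the momenta are determined by the fields.

\begin{prop}\label{PropOrder}
Every Lagrangian is equivalent to an affine one.
\end{prop}

\begin{proof}
Let $\mathscr{L}$ have order $k\geq1$. Since $J^{k}\alpha$ is a closed submanifold in the space of $(k-1)$-jets of $J^{1}\alpha\longrightarrow M$, there is a Lagrangian $\mathscr{L}^{\prime}$ of order $k-1$ on the latter bundle with $\mathscr{L}^{\prime}(\dot{\sigma})=\mathscr{L}(\sigma)$. For a section $s$ of $J^{1}\alpha$ put $\sigma:=\alpha_{1,0}\circ s$ and $r:=s-\dot{\sigma}$. Thus $r$ is a section of $T^{\ast}M\otimes VP$ along $\sigma$. Let $p$ be a section of $\wedge^{n-1}T^{\ast}M\otimes V^{\ast}P$ along $\sigma$, and put
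\[
\mathscr{L}^{\prime\prime}(s,p):=\mathscr{L}^{\prime}(s)+\langle p,r\rangle .
\]
This Lagrangian has order at most $k-1$ if $k>1$, and is affine if $k=1$.

The map $(s,p)\longmapsto(\sigma,r,p)$ is a substitution. The first variation formula, integrated along the segment $\dot\sigma+tr$, $0\leq t\leq1$, gives
\[
\mathscr{L}^{\prime}(\dot{\sigma}+r)\sim\mathscr{L}(\sigma)+\langle C(\sigma,r),r\rangle .
\]
Here $C$ is the average over the segment of the Euler-Lagrange expression of $\mathscr{L}^{\prime}$, restricted to the fibers of $\alpha_{1,0}$. Taking $p+C$ as a new field turns $\mathscr{L}^{\prime\prime}$ into the stabilization $\mathscr{L}(\sigma)+\langle p,r\rangle$. Now use induction on $k$.
\end{proof}

\section{Regularization of PD Prehamiltonian Systems\label{SecReg}}

\subsection{A Non-Degenerate Null Lagrangian}

Let $n\geq2$. Choose an immersion $X:M\longrightarrow\R^{s}$, and real $k\times k$ matrices $\Gamma_{1},\ldots,\Gamma_{s}$ with $\Gamma_{\mu}\Gamma_{\nu}+\Gamma_{\nu}\Gamma_{\mu}=2\delta_{\mu\nu}$. The size $k$ can be taken as large as we wish. The matrix valued form
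\[
\gamma:=(\Gamma_{\mu}dX^{\mu})^{n-2}
\]
is closed. For $\Phi,\Psi\in T_{x}^{\ast}M\otimes\R^{k}$ put
\[
B(\Phi,\Psi):=\Phi^{T}\gamma\,\Psi\in\wedge^{n}T_{x}^{\ast}M .
\]
This pairing is modeled on the one in the Witten-Nester proof of the positive energy theorem \cite{n}. Null terms quadratic in the derivatives are used to regularize the Dirac Lagrangian in \cite{ks,nm}.

\begin{lem}\label{LemB}
The pairing $B$ is non-degenerate at every point of $M$.
\end{lem}

\begin{proof}
It suffices to show that $\gamma\Psi=0$ implies $\Psi=0$. In a coframe $e^{i}$, orthonormal for the metric induced by $X$, we have $\Gamma_{\mu}dX^{\mu}=\gamma_{i}e^{i}$, where the $\gamma_{i}$ anticommute and $\gamma_{i}^{2}=1$. The forms $\gamma_{1}e^{1},\ldots,\gamma_{n}e^{n}$ commute and square to zero. Let $\widehat{e}_{i}$ be the product of all of them but the $i$th. For $\Psi=\Psi_{j}e^{j}$ we get
\[
\gamma\Psi=\sum_{j}\gamma\,(\gamma_{j}e^{j})\,\gamma_{j}\Psi_{j}=(n-2)!\sum_{i}\widehat{e}_{i}\sum_{j\neq i}\gamma_{j}\Psi_{j}.
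\]
If this vanishes, each of the $n$ vectors $\gamma_{i}\Psi_{i}$ equals the sum of all of them. Since $n\geq2$, they are all zero.
\end{proof}

\subsection{The Regularization Theorem}

\begin{thrm}\label{ThReg}
Let $n\geq2$ and let $\omega$ be any PD prehamiltonian system on $\alpha$. There exist a vector bundle $\mathfrak{p}:\widehat{P}\longrightarrow P$ and a PD Hamiltonian system $\widehat{\omega}$ on $\alpha\circ\mathfrak{p}$, equivalent to $\omega$, with the following properties.
\begin{enumerate}
\item The pull-back of $\widehat{\omega}$ to the zero section is $\omega$.
\item The map $\widehat{\sigma}\longmapsto\mathfrak{p}\circ\widehat{\sigma}$ is a bijection from solutions of $\widehat{\omega}$ to solutions of $\omega$. Its inverse is a first order differential operator.
\item Around every point of $\widehat{P}$ there are coordinates $x^{i},q^{A},p_{A}^{i}$ in which
\[
\widehat{\omega}=dp_{A}^{i}dq^{A}d^{n-1}x_{i}-dHd^{n}x,
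\]
where $H$ is a polynomial of degree two in the $p_{A}^{i}$ with invertible Hessian.
\item If $\omega=d\theta$ with $\theta\in\Omega^{1}$, then $\widehat{P}$ is a first jet space and $\widehat{\omega}$ is the differential of the Poincar\'e-Cartan form of a hyperregular Lagrangian.
\end{enumerate}
\end{thrm}

\begin{proof}
Take $k$ so large that there is an immersion $\iota:P\longrightarrow\R^{2k}$. Let $Z\longrightarrow P$ be the vector bundle whose fiber at $y$ is the orthogonal complement of $d\iota(V_{y}P)$ in $\R^{2k}$. The map $(y,z)\longmapsto(\alpha(y),\iota(y)+z)$ from $Z$ to $M\times\R^{2k}$ has invertible differential along the zero section. Hence the same is true for $|z|<\varepsilon(y)$, where $\varepsilon$ is a suitable positive function. Put
\[
q(y,z):=\iota(y)+\frac{\varepsilon(y)\,z}{\sqrt{1+|z|^{2}}},\qquad q=:(\phi,\chi)\in\R^{k}\times\R^{k}.
\]
Then the components $q^{A}$ of $q$ are fiber coordinates for $Z\longrightarrow M$ near every point.

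Let $\widehat{P}:=Z\times_{M}(T^{\ast}M\otimes\R^{2k})$, with points $(y,z,\Phi,\Psi)$. We regard $\Phi$ and $\Psi$ as $\R^{k}$-valued horizontal $1$-forms on $\widehat{P}$. Choose a volume form $\vol$ on $M$ and put
\begin{align*}
\vartheta&:=\Phi^{T}\gamma\,d\chi+d\phi^{T}\gamma\,\Psi-\Phi^{T}\gamma\,\Psi+\tfrac{1}{2}|z|^{2}\vol\in\Omega^{1},\\
\widehat{\omega}&:=\mathfrak{p}^{\ast}\omega+d\vartheta .
\end{align*}
The form $\vartheta$ vanishes on the zero section, which proves (1).

Next, write $\Phi^{T}\gamma\,d\chi+d\phi^{T}\gamma\,\Psi=\pi_{A}^{i}dq^{A}d^{n-1}x_{i}$. By Lemma \ref{LemB}, the map $(\Phi,\Psi)\longmapsto(\pi_{A}^{i})$ is a linear isomorphism. Locally $\mathfrak{p}^{\ast}\omega=d(\theta_{A}^{i}dq^{A}d^{n-1}x_{i}-h\,d^{n}x)$, where $\theta_{A}^{i}$ and $h$ are functions on $Z$. Then (3) holds with
\[
p_{A}^{i}:=\pi_{A}^{i}+\theta_{A}^{i},\qquad Hd^{n}x:=B(\Phi,\Psi)+h\,d^{n}x-\tfrac{1}{2}|z|^{2}\vol .
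\]
In particular $\widehat{\omega}$ is PD Hamiltonian.

For a section $\widehat{\sigma}=(\sigma,z,\Phi,\Psi)$ regard $\phi,\chi$ as functions on $M$, and put $r:=d\phi-\Phi$, $r^{\prime}:=d\chi-\Psi$. The map $\widehat{\sigma}\longmapsto(\sigma,z,r,r^{\prime})$ is its own inverse, so it is a substitution. Since $\gamma$ is closed,
\[
\widehat{\sigma}^{\ast}\vartheta=d(\phi^{T}\gamma\,d\chi)+\tfrac{1}{2}|z|^{2}\vol-B(r,r^{\prime}).
\]
Thus the substitution turns $\widehat{\omega}$ into the stabilization of $\omega$ by the non-degenerate quadratic form $\frac{1}{2}|z|^{2}\vol-B(r,r^{\prime})$. This proves the equivalence. It also shows that $\widehat{\sigma}$ is a solution iff $\sigma$ is a solution of $\omega$, $z=0$ and $(\Phi,\Psi)=d(\iota\circ\sigma)$, which is (2).

Finally, identify the first jet space of $Z\longrightarrow M$ with $\widehat{P}$ via $(\Phi,\Psi)=dq$. If $\omega=d\theta$, then $\mathfrak{p}^{\ast}\theta+\vartheta$ is the Poincar\'e-Cartan form of $\mathscr{L}^{\theta}+B(d\phi,d\chi)+\frac{1}{2}|z|^{2}\vol$. The Legendre transform of this Lagrangian is the fiberwise affine isomorphism $(\Phi,\Psi)\longmapsto(p_{A}^{i})$. This proves (4).
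\end{proof}

Together with Proposition \ref{PropOrder}, this gives the following.

\begin{cor}\label{CorReg}
For $n\geq2$, every Lagrangian, of any order and on any bundle, is equivalent to a hyperregular first order Lagrangian of degree two in the derivatives, and hence to its de Donder-Weyl system.
\end{cor}

\begin{remark}
The range $n\geq2$ is optimal. For $n=1$, the equations of a PD Hamiltonian system are ODEs in normal form, so two solutions on an interval that agree on a subinterval coincide. This property is preserved by equivalence. It fails for $\omega=0$ on any bundle with fibers of positive dimension.
\end{remark}

\section{PD Hamiltonian Systems without Hidden Constraints\label{SecNat}}

\subsection{Hidden Constraints}

In this section $M=\R^{n}$ and $P=\R^{n}\times\R^{m}$. We call the fiber coordinates $u^{a}$ the \emph{fields}. A \emph{polynomial Lagrangian} is one of the form $Ld^{n}x$, where $L$ is a polynomial with constant coefficients in the fields and their derivatives, with no terms of degree less than two. Thus $u=0$ is a solution, the \emph{vacuum}. All substitutions in this section, and their inverses, are polynomial, translation invariant and fix the vacuum. All stabilizations have constant coefficients.

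Put $R:=\R[\partial_{1},\ldots,\partial_{n}]$. For a matrix $G$ over $R$, let $G^{\ast}$ be its transpose with every $\partial_{i}$ replaced by $-\partial_{i}$. The quadratic part of $L$ is $\sim\frac{1}{2}u^{T}Eu$ for a unique $E=E^{\ast}$, and the linearized equations are $Eu=0$. Let $N$ be the $R$-module with generators $[u^{a}]$ and relations $E[u]=0$. Every linear differential expression $f$ in the fields has a class $[f]\in N$. An equivalence identifies the corresponding modules $N$. Notice that $N=0$ iff $\det E$ is a non-zero constant.

If $L$ is affine, then $E=K^{i}\partial_{i}+S$, with $K^{i}$ skew-symmetric and $S$ symmetric. The associated PD prehamiltonian system is PD Hamiltonian near the vacuum iff $\bigcap_{i}\ker K^{i}=0$.

\begin{definition}
A \emph{hidden constraint} of $L$ is a non-zero linear combination $h$ of the fields such that $[h]=0$.
\end{definition}

\begin{lem}\label{LemSol}
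If $L$ has no hidden constraints, then $Eu=0$ has a real analytic solution on $\R^{n}$ with any prescribed value at $x=0$.
\end{lem}

\begin{proof}
By Krull's intersection theorem, the submodules $\mathfrak{m}^{k}N$, with $\mathfrak{m}\subset R$ maximal and $k\geq 1$, intersect in $0$. They have finite codimension. So some finite intersection $N^{\prime}$ of them meets the span of the $[u^{a}]$ only in $0$. The $\partial_{i}$ act on the finite dimensional space $N/N^{\prime}$ as commuting matrices. For a linear form $\varphi$ on this space, $u^{a}(x):=\varphi(\exp(x^{i}\partial_{i})[u^{a}])$ is a solution, and the values $u^{a}(0)=\varphi([u^{a}])$ are arbitrary.
\end{proof}

The same argument shows that $N\neq0$ iff $Eu=0$ has a non-zero solution.

\begin{thrm}\label{ThNat}
Let $L$ be a polynomial Lagrangian of any order. Assume that
\begin{enumerate}
\item[(a)] $n\geq2$ and $L$ is quadratic, or
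\item[(b)] $n\geq3$ and the linearized equations have a non-zero solution.
\end{enumerate}
Then $L$ is equivalent to an affine polynomial Lagrangian $\widehat{L}$, quadratic in case (a), which has no hidden constraints and satisfies $\bigcap_{i}\ker\widehat{K}^{i}=0$.
\end{thrm}

The proof occupies the next subsections. Call the vacuum \emph{linearization stable} if the following holds. Given analytic solutions $w_{1},\ldots,w_{r}$ of $Eu=0$ near $x=0$, there is a smooth family $u_{t}$ of solutions of $L$ near $x=0$, with $t$ near $0\in\R^{r}$, such that $u_{0}=0$ and $\partial u_{t}/\partial t^{l}|_{t=0}=w_{l}$. This property is preserved by equivalence, and is automatic for quadratic $L$.

\begin{cor}\label{CorNat}
Let $\widehat{\omega}$ be the PD prehamiltonian system of $\widehat{L}$. In case (a), $\widehat{\omega}$ is PD Hamiltonian and has a global solution through every point. In either case, if the vacuum is linearization stable, then a neighborhood of the origin of $\widehat{P}$ is foliated by solutions, and $\widehat{\omega}$ is PD Hamiltonian there.
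\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{LemSol} and translation invariance. For the second, use Lemma \ref{LemSol} to choose $w_{1},\ldots,w_{r}$ whose values at $0$ form a basis of the fiber. Then $(x,t)\longmapsto(x,u_{t}(x))$ is a diffeomorphism near the origin.
\end{proof}

In the language of \cite[\S5.1]{v}, this foliation is a flat connection in $\operatorname{Ker}\widehat{\omega}$.

\subsection{Lagrange Multipliers}

\begin{lem}\label{LemMult}
Let $L_{0}(u,w)$ be a polynomial Lagrangian. Put $\rho^{l}:=w^{l}-G^{l}(u,w^{1},\ldots,w^{l-1})$, where the $G^{l}$ are differential polynomials without constant term. Let $w=w(u)$ be the solution of $\rho=0$. Then $L_{0}+\lambda_{l}\rho^{l}$ is equivalent to $L_{0}(u,w(u))$, and the classes of the fields $u$ are preserved.
\end{lem}

\begin{proof}
Take $(u,\rho,\lambda)$ as new fields. Integration by parts gives $L_{0}\sim L_{0}(u,w(u))+C_{l}(u,\rho)\rho^{l}$. Then take $\lambda_{l}+C_{l}$ as new fields.
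\end{proof}

Introduce a field for each derivative and each product occurring in $L$, one derivative or one factor at a time, until $L$ becomes a quadratic form in the fields. By Lemma \ref{LemMult}, we may therefore assume that
\begin{equation}
L=\tfrac{1}{2}u^{T}(K^{i}\partial_{i}+S)u+C(u),\label{Normal}
\end{equation}
where $C$ is a cubic form in the undifferentiated fields. If the original Lagrangian is quadratic, no products are needed and $C=0$.

The next lemma uses the square root trick of Karoubi \cite{k}.

\begin{lem}\label{LemTriv}
A quadratic Lagrangian with $N=0$ is equivalent to the Lagrangian with no fields.
\end{lem}

\begin{proof}
Assume (\ref{Normal}). Since $\det E$ is a non-zero constant, $S$ is invertible, and $T:=S^{-1}K^{i}\partial_{i}$ satisfies $\det(1+tT)=1$ for all $t\in\R$. Hence $T$ is nilpotent, and $G:=(1+T)^{-1/2}$ is an invertible polynomial in $T$. From $T^{\ast}S=ST$ we get $G^{\ast}EG=S$.
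\end{proof}

\subsection{Elimination of Hidden Constraints}

In this subsection and in the next one we assume that
\begin{equation}
\det E=0,\qquad\text{or}\qquad n\geq3\text{ and }N\neq0.\label{Wide}
\end{equation}
This condition only depends on $N$. It provides a large supply of independent elements of $N$.

\begin{lem}\label{LemZeta}
In suitable linear coordinates on $\R^{n}$ the following holds for $j=2,\ldots,n$. Every finite dimensional subspace $W\subset N$ that generates $N$ contains an element $\zeta$ such that $a\zeta\notin W$ for all non-constant $a\in\R[\partial_{1},\partial_{j}]$.
\end{lem}

\begin{proof}
If $\det E=0$, put $\mathbb{K}:=\Frac R$. Otherwise put $\mathbb{K}:=\Frac(R/(\pi))$, where $\pi$ is an irreducible factor of $\det E$, and choose the coordinates so that $\pi$ involves all of the $n\geq3$ variables. In both cases $A:=\R[\partial_{1},\partial_{j}]$ embeds in $\mathbb{K}$, and $E$ is singular over $\mathbb{K}$. So there is a non-zero $R$-linear map $N\longrightarrow\mathbb{K}$. It does not vanish on $W$.

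Composing with a suitable $\Frac A$-linear form on $\mathbb{K}$, we get an $A$-linear map $\tau:N\longrightarrow\Frac A$ with $\tau(W)\neq0$. The degree of a rational function, i.e., that of its numerator minus that of its denominator, attains a maximum on $\tau(W)$, say at $\tau(\zeta)$. If $a$ is non-constant, $\tau(a\zeta)$ has larger degree.
\end{proof}

We fix such coordinates. The main step is to trade a field $h$ for $h+t\,\partial_{1}\partial_{j}\zeta$, while keeping the Lagrangian affine and without making $\partial_{1}\partial_{j}\zeta$ itself a field.

\begin{lem}\label{LemMask}
Put $D:=\partial_{1}$ and $D^{\prime}:=\partial_{j}$, $j\geq2$. Let $h$ be a field, and let
\[
L\sim L_{0}+h(Df+D^{\prime}g+e)+\tfrac{c}{2}h^{2},
\]
where $c\in\R$, $L_{0}$ is affine, $f,g,e$ are linear combinations of the fields, and $h$ does not occur in $L_{0},f,g,e$. Let $y$ be a set of fields, not containing $h$, whose classes span a subspace $W$ that generates $N$. Then $L$ is equivalent to an affine Lagrangian $L'$ in which $h$ is replaced by nine fields, whose classes are linearly independent modulo $W$. The other fields, their classes, and the terms of degree greater than two are unchanged.
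\end{lem}

\begin{proof}
Let $\zeta$ be a linear combination of the fields $y$ whose class is as in Lemma \ref{LemZeta}. For $s,t\in\R$, put
\begin{equation}
\begin{aligned}
L^{\prime}:={}&L_{0}+h^{\prime}(Df+D^{\prime}g+e)+\tfrac{c}{2}h^{\prime2}\\
&+t\big(fD^{\prime}a_{2}+gDb_{2}-(e+ch^{\prime})Db_{1}\big)+\tfrac{c}{2}t^{2}a_{2}b_{2}+s\,a_{2}Db_{2}\\
&+\lambda_{1}(a_{1}-D\zeta)+\lambda_{2}(a_{2}-Da_{1})+\kappa_{1}(b_{1}-D^{\prime}\zeta)+\kappa_{2}(b_{2}-D^{\prime}b_{1}).
\end{aligned}\label{Mask}
\end{equation}
By Lemma \ref{LemMult} we may drop the last line and put $a_{l}=D^{l}\zeta$, $b_{l}=D^{\prime l}\zeta$. With $\mu:=DD^{\prime}\zeta$ we then have
\[
fD^{\prime}a_{2}\sim-\mu Df,\qquad gDb_{2}\sim-\mu D^{\prime}g,\qquad Db_{1}=\mu,\qquad a_{2}b_{2}\sim\mu^{2}.
\]
Moreover, $a_{2}Db_{2}\sim\zeta D^{3}D^{\prime2}\zeta\sim0$, because the operator has odd order. What remains is $L$ with $h=h^{\prime}-t\mu$, and this is a substitution. Hence $L^{\prime}$ is equivalent to $L$.

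Now compute the classes, writing $\zeta$ for $[\zeta]$. Those of $a_{1},a_{2},b_{1},b_{2},h^{\prime}$ are
\[
D\zeta,\quad D^{2}\zeta,\quad D^{\prime}\zeta,\quad D^{\prime2}\zeta,\quad[h]+tDD^{\prime}\zeta .
\]
The equations obtained by varying $a_{2},a_{1},b_{2},b_{1}$ show that those of $\lambda_{2},\lambda_{1},\kappa_{2},\kappa_{1}$ are
\[
-sDD^{\prime2}\zeta,\quad sD^{2}D^{\prime2}\zeta,\quad sD^{3}\zeta,\quad-sD^{3}D^{\prime}\zeta,
\]
up to summands that do not depend on $s$. The nine monomials in $D,D^{\prime}$ that appear are distinct and non-constant. By Lemma \ref{LemZeta}, their products with $\zeta$ are independent modulo $W$. Independence is an open condition, so it suffices to choose first $t$, and then $s$, large enough.
\end{proof}

\begin{prop}\label{PropElim}
Let $L$ be affine and satisfy (\ref{Wide}). Suppose that the fields $v$ occurring in its terms of degree greater than two have linearly independent classes. Then $L$ is equivalent to an affine Lagrangian that has no hidden constraints and has the same terms of degree greater than two.
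\end{prop}

\begin{proof}
We show how to lower by one the dimension of the space of hidden constraints. A hidden constraint $h$ must involve some field other than the $v$'s, and we take $h$ as a field in its place. Let $y$ be the remaining fields. Since $[h]=0$, their classes generate $N$. Write
\[
L\sim L_{0}+h(\partial_{i}f^{i}+e)+\tfrac{c}{2}h^{2},
\]
where $h$ does not occur in $L_{0},f^{i},e$.

Suppose that $f^{j}\neq0$ for some $j\geq3$. Using Lemma \ref{LemMult}, replace the term $h\,\partial_{j}f^{j}$ by
\[
h_{1}\partial_{j}f^{j}+\ell\,(h_{1}-h),
\]
with two new fields $h_{1},\ell$. Apply Lemma \ref{LemMask} to the field $\ell$. By (\ref{Mask}), the term $\ell(h_{1}-h)$ becomes $(\ell^{\prime}-t\,\partial_{1}b_{1})(h_{1}-h)$, and no other new term contains $h$ or $h_{1}$. Add the nine new fields to $y$.

Now the terms containing $h_{1}$ are $h_{1}(-t\,\partial_{1}b_{1}+\partial_{j}f^{j}+\ell^{\prime})$. So Lemma \ref{LemMask} applies to $h_{1}$. By (\ref{Mask}) again, this creates no term containing $h$. Add these nine fields to $y$ as well.

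Altogether, $f^{j}$ has been replaced by $0$, and the other $f^{i}$ with $i\geq2$ are unchanged. The eighteen new fields are independent modulo the classes of the old ones, so the space of hidden constraints is the same as before. Repeating this, we arrange that $f^{j}=0$ for all $j\geq3$. Finally, apply Lemma \ref{LemMask} to $h$ itself, with $j=2$. This removes the constraint $h$ and creates no new one. The fields $v$ and their classes have not been changed, so we may iterate.
\end{proof}

\subsection{Non-Linear Terms}

\begin{prop}\label{PropCubic}
A polynomial Lagrangian satisfying (\ref{Wide}) is equivalent to one satisfying the hypotheses of Proposition \ref{PropElim}.
\end{prop}

\begin{proof}
Assume (\ref{Normal}) and put $D:=\partial_{1}$, $D^{\prime}:=\partial_{2}$. Let $f_{1}f_{2}f_{3}$ be a monomial of $C$, and let $W_{0}\subset N$ be any finite dimensional subspace. We claim that there are linear differential expressions $v$, with classes independent modulo $W_{0}$, such that $f_{1}f_{2}f_{3}$ is $\sim$ to an affine cubic Lagrangian in the $v$'s.

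Let $W$ be spanned by $W_{0}$, the classes of the fields, and the $D[f_{k}],D^{\prime}[f_{k}]$. Let $\zeta$ be a linear differential expression whose class is as in Lemma \ref{LemZeta}. For $k=1,2,3$ put
\[
a_{k}:=D^{3k+1}\zeta,\qquad b_{k}:=D^{3k}D^{\prime}\zeta,\qquad\mu_{k}:=Db_{k}=D^{\prime}a_{k},\qquad g_{k}:=f_{k}+\mu_{k}.
\]
As the $v$'s take the fifteen expressions
\[
a_{k},\ b_{k},\ g_{k}\quad(k=1,2,3),\qquad Dg_{1},\ Dg_{2},\ D^{\prime}g_{3},\qquad D^{\prime}\mu_{1},\ D^{\prime}\mu_{2},\ D\mu_{3}.
\]
Modulo $W$, their classes are products of $[\zeta]$ with fifteen distinct non-constant monomials. So they are independent modulo $W$.

Each $\mu_{k}$ is a first derivative of one of the $v$'s. Hence, in the expansion of $f_{1}f_{2}f_{3}=\prod_{k}(g_{k}-\mu_{k})$, the terms with at most one factor $\mu_{k}$ are affine in the $v$'s. For the others, one integration by parts gives
\begin{align*}
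g_{1}\mu_{2}\mu_{3}&\sim-b_{2}(Dg_{1})\mu_{3}-b_{2}\,g_{1}(D\mu_{3}),\\
\mu_{1}g_{2}\mu_{3}&\sim-b_{1}(Dg_{2})\mu_{3}-b_{1}\,g_{2}(D\mu_{3}),\\
\mu_{1}\mu_{2}g_{3}&\sim-a_{1}\mu_{2}(D^{\prime}g_{3})-a_{1}(D^{\prime}\mu_{2})g_{3},\\
\mu_{1}\mu_{2}\mu_{3}&\sim-a_{3}(D^{\prime}\mu_{1})\mu_{2}-a_{3}\,\mu_{1}(D^{\prime}\mu_{2}).
\end{align*}
Each term on the right is a product of three $v$'s, or of two $v$'s and one $\mu_{k}$. This proves the claim.

Apply the claim to the monomials of $C$ in turn, with $W_{0}$ spanned by the classes of the $v$'s already chosen. Then make all the $v$'s into fields by Lemma \ref{LemMult}, using linear relations of the first order. The multipliers and the intermediate fields only enter the quadratic part, which stays affine.
\end{proof}

\subsection{Two Independent Variables}

If $n=2$ and $\det E\neq0$, then $N$ is too small for Lemma \ref{LemZeta}. In this case we put the equations in evolutionary form. Step 2 below is a special case of results of Djokovi\'c \cite{d}, and we include Hermite's argument for it. Step 3 is Kalman's minimal realization \cite{kfa}, adapted to a self-adjoint operator.

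\begin{prop}\label{PropTwo}
Let $n=2$ and let $L$ be quadratic with $\det E\neq0$. Then $L$ is equivalent to an affine quadratic Lagrangian with no hidden constraints.
\end{prop}

\begin{proof}
Assume (\ref{Normal}) and put $A:=\R[\partial_{1}]$, $J:=K^{2}$. Choose linear coordinates so that $\det E$, as a polynomial in $\partial_{2}$, has a constant leading coefficient.

\emph{Step 1.} The expansion of $E^{-1}$ in descending powers of $\partial_{2}$ has coefficients over $A$. Let $F$ be the coefficient of $\partial_{2}^{-1}$, and put $\Pi:=FJ$. Since $F^{\ast}=-F$ and $J^{\ast}=-J$, we have $\Pi^{\ast}=JF$.

Over the field $\Frac A$, the regular pencil $E$ has a Weierstrass form \cite[Chapter XII]{gan}
\[
E=U\diag(\partial_{2}+X,\,1+\partial_{2}T)\,V,
\]
with $U,V$ invertible and $T$ nilpotent. Therefore $F=V^{-1}\diag(1,0)U^{-1}$, and
\[
\Pi=V^{-1}\diag(1,0)V,\qquad\Pi^{\ast}=U\diag(1,0)U^{-1}.
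\]
Thus $\Pi$ is idempotent. Its image and kernel are free, because $A$ is a principal ideal domain. Choose $G\in GL_{m}(A)$ with $\Pi G=G\diag(1,0)$. Then $VG$ and $G^{\ast}U$ are block diagonal. Hence $G^{\ast}EG=\diag(E_{1},E_{2})$, where $E_{1}=J_{1}\partial_{2}+H$, with $J_1,H$ matrices over $A$, $\det J_{1}\neq0$, and $0\neq\det E_{2}\in A$.

The product $\det J_{1}\det E_{2}$ is the leading coefficient of $\det(G^{\ast}EG)$ in $\partial_{2}$. It is constant, so both factors are constant. By Lemma \ref{LemTriv} we may discard $E_{2}$.

\emph{Step 2.} We make $J_{1}$ constant by a substitution over $A$. The form $\langle v,w\rangle:=v^{\ast}J_{1}w$ on $A^{d}$, $d$ being the size of $J_1$, is skew-Hermitian and unimodular. Every $\langle v,v\rangle$ is an odd polynomial, so it is zero or has positive degree.

We claim that a non-zero lattice $\Lambda\subset(\Frac A)^{d}$ with $\deg\langle v,v\rangle\geq1$ for all $0\neq v\in\Lambda$ has a Gram determinant of positive degree. Choose $v\neq0$ minimizing $\deg\langle v,v\rangle$. It is primitive. Let $\Lambda^{\prime}$ be the orthogonal projection of $\Lambda$ to $v^{\perp}$. Every non-zero $w\in\Lambda^{\prime}$ has a lift $w+\lambda v\in\Lambda$ with $\deg\lambda<0$, and
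\[
\langle w+\lambda v,w+\lambda v\rangle=\langle w,w\rangle+\lambda^{\ast}\lambda\langle v,v\rangle .
\]
By minimality, $\deg\langle w,w\rangle\geq\deg\langle v,v\rangle\geq1$. The Gram determinant of $\Lambda$ is $\langle v,v\rangle$ times that of $\Lambda^{\prime}$, so the claim follows by induction on the rank.

Since $\det J_{1}$ is constant, if $d>0$ there is a primitive $v\in A^{d}$ with $\langle v,v\rangle=0$. Choose $w$ with $\langle v,w\rangle=1$. After adding $\frac{1}{2}\langle w,w\rangle v$ to $w$, we also have $\langle w,w\rangle=0$. Split off the plane spanned by $v,w$ and repeat.

\emph{Step 3.} We now have $E=J_{1}\partial_{2}+\sum_{l}H_{l}\partial_{1}^{l}$, where $J_{1}$ is constant and invertible, and $H_{l}^{T}=(-1)^{l}H_{l}$. So $N$ is a free $A$-module with basis $[u^{1}],\ldots,[u^{d}]$.

On the real vector space $\R[\xi]\otimes\R^{d}$, consider the symmetric bilinear form
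\[
(\xi^{k}v,\xi^{l}v^{\prime}):=(-1)^{k+1}v^{T}H_{k+l+2}\,v^{\prime}.
\]
Multiplication by $\xi$ is skew-symmetric for it. The quotient $\mathcal{W}$ by the radical is finite dimensional, and $\xi$ induces a nilpotent operator $T$ on $\mathcal{W}$. Let $Q:\R^{d}\longrightarrow\mathcal{W}$ be the natural map. The images of the maps $T^{l}Q$ span $\mathcal{W}$. With a new $\mathcal{W}$-valued field $w$, put
\[
L^{\prime}:=\tfrac{1}{2}u^{T}(J_{1}\partial_{2}+H_{0}+H_{1}\partial_{1})u+(w,Q\partial_{1}u)-\tfrac{1}{2}(w,w-T\partial_{1}w).
\]
Substitute $w=w_{0}+w^{\prime}$, where
\[
w_{0}:=(1-T\partial_{1})^{-1}Q\partial_{1}u=\sum_{l\geq0}T^{l}Q\,\partial_{1}^{l+1}u .
\]
Since $(Q\partial_{1}u,w_{0})\sim\sum_{l\geq0}u^{T}H_{l+2}\partial_{1}^{l+2}u$, we get
\[
L^{\prime}\sim\tfrac{1}{2}u^{T}Eu-\tfrac{1}{2}(w^{\prime},w^{\prime}-T\partial_{1}w^{\prime}).
\]
Lemma \ref{LemTriv} removes the last term. So $L^{\prime}$ is equivalent to $L$, and $[w]=[w_{0}]$.

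Finally, let $\varphi(u)+\psi(w)$ have zero class, where $\varphi,\psi$ are linear forms. Since $N$ is free over $A$, we get $\varphi=0$ and $\psi T^{l}Q=0$ for all $l$. Hence $\psi=0$ too.
\end{proof}

\subsection{Proof of Theorem \ref{ThNat}}

If $N=0$ we are in case (a), and Lemma \ref{LemTriv} applies. Otherwise, either (\ref{Wide}) holds and we use Propositions \ref{PropCubic} and \ref{PropElim}, or we use Proposition \ref{PropTwo}. So we may assume that $L$ is affine and has no hidden constraints, and that it is quadratic in case (a).

If $K^{i}\eta=0$ for all $i$, then $\eta^{T}Su=\eta^{T}Eu$ has zero class, and therefore $S\eta=0$. Thus, after a linear change of the fields, some of them are absent from the quadratic part, and the $K^{i}$ have no common kernel on the others. Each absent field $z$ generates a free direct summand of $N$. For each such $z$, add to $L$ the terms
\[
a\,\partial_{1}b+\lambda(a-\partial_{1}z)+\kappa(b-\partial_{2}z),
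\]
with four new fields. Since $\partial_{1}z\,\partial_{1}\partial_{2}z\sim0$, Lemma \ref{LemMult} shows that the result is equivalent to $L$. The classes of $z,a,b,\lambda,\kappa$ are
\[
[z],\quad\partial_{1}[z],\quad\partial_{2}[z],\quad-\partial_{1}\partial_{2}[z],\quad\partial_{1}^{2}[z],
\]
so no hidden constraint is created. The new matrix $K^{1}$ pairs $a$ with $b$ and $\lambda$ with $z$, while $K^{2}$ pairs $\kappa$ with $z$. Hence the common kernel is now zero. \qed

\section{Examples\label{SecEx}}

\subsection{An Arbitrary System of PDEs}

Let $n\geq2$ and let $F(\sigma)=0$ be any finite system of PDEs on sections of $\alpha$. With one more scalar field $\lambda$, consider
\[
\mathscr{L}:=\big(\lambda^{3}+\lambda|F(\sigma)|^{2}\big)\vol .
\]
Varying $\lambda$ gives $3\lambda^{2}+|F|^{2}=0$, i.e., $\lambda=0$ and $F=0$. The remaining equations are then satisfied. By Corollary \ref{CorReg}, the solutions of $F=0$ are in one to one correspondence with those of a hyperregular de Donder-Weyl system.

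Thus, for $n\geq2$, the existence problem for PD Hamilton equations contains the existence problem for all PDEs. In particular, a PD Hamiltonian system may have no solutions at all, although its constraint subbundle is the whole bundle.

\subsection{Massive Fields}

The Fierz-Pauli Lagrangian of a massive spin 2 field $h_{ij}$ on Minkowski space is quadratic with constant coefficients. The trace of $h_{ij}$ is a hidden constraint. By Corollary \ref{CorNat}, the theory is equivalent to a PD Hamiltonian system with a solution through every point. So it is natural according to the definition in \cite{g}. The same applies to free massive fields of higher integer spin.

This does not contradict the computations in \cite{gg}, which show that the standard representative of the presymplectic structure fails to reproduce all the field equations. Terms such as $s\,a_{2}Db_{2}$ in (\ref{Mask}) change the representative, and they single out directions in space-time. We do not know whether a Lorentz covariant choice exists.

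\subsection{An Unstable Vacuum}

Let $m=1$ and $L=u^{3}$. The only solution is $u=0$, while every function solves the linearized equation. If an equivalent system had a solution through every point, its fibers would be single points. Its linearized equations would then have only the zero solution, which is impossible. So the last assertion of Corollary \ref{CorNat} can fail for a vacuum that is not linearization stable, and not every Lagrangian is equivalent to a PD Hamiltonian system with a solution through every point.

We do not know whether Corollary \ref{CorNat} extends to linearization stable solutions of arbitrary smooth Lagrangians. Our proof does not cover non-polynomial Lagrangians, explicit dependence on $x$, or non-linear theories with $n=2$ and $\det E\neq0$. Theorem \ref{ThReg} applies to all of these.

\begin{thebibliography}{99}

\bibitem{diss} M. de Le\'on, R. Izquierdo-L\'opez, L. Schiavone and P. Soto, \emph{Regularization of singular time-dependent Lagrangian systems}, arXiv:2603.24308.

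\bibitem{dl} M. de Le\'on, J. Mar\'in-Solano, J. C. Marrero, M. C. Mu\~noz-Lecanda and N. Rom\'an-Roy, \emph{Pre-multisymplectic constraint algorithm for field theories}, arXiv:math-ph/0506005.

\bibitem{d} D. \v{Z}. Djokovi\'c, \emph{Hermitian matrices over polynomial rings}, J. Algebra \textbf{43} (1976), 359--374.

\bibitem{gan} F. R. Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{ga} J. Gaset, \emph{Geometric gauge freedom in multisymplectic field theories}, arXiv:2209.11212.

\bibitem{gnh} M. J. Gotay, J. M. Nester and G. Hinds, \emph{Presymplectic manifolds and the Dirac-Bergmann theory of constraints}, J. Math. Phys. \textbf{19} (1978), 2388--2399.

\bibitem{g} M. Grigoriev, \emph{Presymplectic structures and intrinsic Lagrangians}, arXiv:1606.07532.

\bibitem{gg} M. Grigoriev and V. Gritzaenko, \emph{Presymplectic structures and intrinsic Lagrangians for massive fields}, arXiv:2109.05596.

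\bibitem{kfa} R. E. Kalman, P. L. Falb and M. A. Arbib, \emph{Topics in mathematical system theory}, McGraw-Hill, New York, 1969.

\bibitem{k} M. Karoubi, \emph{Localisation de formes quadratiques II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 99--155.

\bibitem{ks} O. Krupkov\'a and D. Smetanov\'a, \emph{Legendre transformation for regularizable Lagrangians in field theory}, arXiv:math-ph/0111004.

\bibitem{n} J. M. Nester, \emph{A new gravitational energy expression with a simple positivity proof}, Phys. Lett. A \textbf{83} (1981), 241--242.

\bibitem{nm} M. Netz-Marzola, D. Vasak, V. Denk, J. Struckmeier and H. Stoecker, \emph{Induced couplings and causal bounds from nondegenerate Dirac Lagrangians}, arXiv:2607.09738.

\bibitem{s} L. Schiavone, \emph{A coisotropic embedding theorem for pre-multisymplectic manifolds}, arXiv:2412.04941.

\bibitem{v} L. Vitagliano, \emph{Partial differential Hamiltonian systems}, arXiv:0903.4528.

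\bibitem{v2} L. Vitagliano, \emph{The Lagrangian-Hamiltonian formalism for higher order field theories}, arXiv:0905.4580.

\end{thebibliography}

\end{document}
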